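# Optimal magic and entanglement costs of networked virtual distillation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Virtual distillation (VD) mitigates errors by jointly measuring $n$ copies of a noisy $N$-qubit state. The cheapest networked implementation of Araki, Goodwin and Koczor uses $\lfloor (n-1)/2\rfloor N$ controlled-SWAP gates and at least $(n-1)N$ Bell pairs per shot. We lower both costs while performing exactly the same measurement. If $n$ is a power of two, no non-Clifford gate is needed. For every other $n$, a total of $N$ Toffoli gates suffices, and with only $m$ registers $\lceil (n-1)/(m-1)\rceil N$ suffice. A second implementation, whose depth is independent of $n$, uses $nN/2+O(n)$ Bell pairs. Intermediate implementations improve both counts at once. We also prove lower bounds for adaptive protocols that use $n$ copies per shot and subexponentially many shots. The Bell pair count is optimal to leading order, the powers of two are the only orders accessible to stabilizer operations, and $\Theta(nN/m)$ is the optimal Toffoli count for $2\le m\le n/2$.

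## I. Introduction

Early fault-tolerant computers will have residual logical errors, and many will consist of small modules joined by slow links. Error mitigation on such machines should use few non-Clifford gates, which consume magic states, and few Bell pairs between modules.

Virtual distillation [1, 2] estimates $\mathrm{Tr}[\sigma\rho^n]/\mathrm{Tr}[\rho^n]$ for a Pauli string $\sigma$ and a noisy state $\rho$. This ratio converges exponentially in $n$ to the expectation value in the dominant eigenvector of $\rho$. The traces are measured by a Hadamard test of the cyclic shift of $n$ copies, normally built from controlled-SWAP (C-SWAP) gates.

Araki, Goodwin and Koczor [3] compared three networked implementations: cyclic rotation (CR), a two-register version (QECR) based on Ref. [4], and a brickwork circuit (BW) based on Ref. [5]. Each uses at least $(n-1)N$ Bell pairs and, for $n\ge3$, $\Theta(nN)$ C-SWAP gates. Later distributed designs concentrate on depth [6, 7]. To our knowledge, neither count of BW has since been improved for general $n$. Kim and Laakkonen showed that a Toffoli count of this order is needed to realise the controlled shift as a unitary [8].

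VD, however, discards the copies, and this allows cheaper circuits. For $n=2$, Bell measurements replace all C-SWAP gates [9], which Ref. [3] exploits in its last layer. Ref. [10] gives a destructive replacement with at most one $T$ gate for a class of controlled Cliffords that includes controlled-SWAP and controlled-Hadamard layers. Ref. [11] uses an adaptive four-copy circuit for squared second moments. Our Lemma 1 is a replacement of this kind, akin also to the semiclassical Fourier transform [12], and we claim no priority for the principle. Here we show that the shift on any number of copies is within $N$ Toffoli gates of such a replacement.

To save entanglement, we build on coherently controlled teleportation [13] and let the ancilla choose the direction in which each Bell pair is used. Our lower bounds extend the two-party communication bounds of Refs. [14, 15] and use the moment-matching method of Ye, Liu and Deng [16]. Limitations of adaptive stabilizer measurements in other tasks appear in Refs. [17, 18].

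Section II reduces the non-Clifford cost, and Section III the entanglement cost. Section IV states the lower bounds, and Section V concludes. The longer derivations are in the appendices.

## II. Space, time and magic in VD implementations

Let $C$ shift the $n$ registers cyclically, and let $\sigma_1$ denote $\sigma$ on the first register. The *VD test* prepares an ancilla in $|+\rangle$, applies controlled-$\sigma_1$ and controlled-$C$, measures the ancilla in the $X$ basis, and discards the registers. On $\rho^{\otimes n}$, its $\pm1$ outcome has mean $\mathrm{Tr}[\sigma\rho^n]$.

Every circuit below reproduces this measurement exactly on every input. The error suppression and the number of shots are therefore unchanged.

*Stabilizer operations* are Clifford gates, preparation of stabilizer states, Pauli measurements and classical feedforward. Controlled-$\sigma_1$ is a Clifford gate. A C-SWAP is one Toffoli gate up to Cliffords, so we count the two alike.

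| Implementation | Registers | Preparation rounds | Toffoli gates | Bell pairs |
|---|---|---|---|---|
| QECR [3] | $2$ | $n-1$ | $(n-2)N$ | $(n-1)N$ |
| CR [3] | $n$ | $1$ | $(n-2)N$ | $(n-1)N$ |
| BW [3] | $n$ | $1$ | $\lfloor\frac{n-1}{2}\rfloor N$ | $(n-1)N+O(n)$ |
| Cascade, $n$ a power of two | $n$ | $1$ | $0$ | $(n-1)N$ |
| Cascade, any $n$ | $n$ | $1$ | $N$ | $(n-1)N$ |
| Qubit-efficient cascade | $m$ | $R=\lceil\frac{n-1}{m-1}\rceil$ | $\le RN$ | $(n-1)N$ |
| Ring, $2\le k\le n$ | $n$ | $1$ | $\lceil\frac k2\rceil N$ | $(n-\frac k2)N+k-1$ |

*Table I. Resources per shot. CR and QECR are credited with the $N$ gates saved by their final Bell measurements. In the last row, odd $N$ is rounded up to $N+1$.*

**Theorem 1.** *For $2\le m\le n$, the VD test can be performed with $m$ registers, one ancilla, $R=\lceil (n-1)/(m-1)\rceil$ rounds of state preparation, stabilizer operations, and at most $RN$ Toffoli gates. If $m=n$ is a power of two, no Toffoli gate is needed.*

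A *slice* consists of the qubits at one position in all the registers. On a slice of $s$ registers, the shift is the linear map $(C_sx)_j=x_{j-1}$ on $\mathbb F_2^s$, with indices modulo $s$.

We identify an invertible matrix $U$ over $\mathbb F_2$ with the CNOT circuit $|x\rangle\mapsto|Ux\rangle$. The matrix is *unipotent* if $U+I$ is nilpotent. Appendix A proves two facts.

**Lemma 1.** *Let $U$ be unipotent and let $P$ be a Pauli operator with phase in $\{\pm1,\pm i\}$. Applying controlled-$(PU)$ and then measuring all targets in the computational basis can be done by stabilizer operations, with exactly the same effect on the control. If $P=I$ and $U$ fixes the unit vector $e_0$, target $0$ may be left unmeasured.*

**Lemma 2.** *For every $s\ge2$ we have $C_s=UJ=U'J'$, where $U$ and $U'$ are unipotent, $(Ux)_0=x_0$ and $U'e_0=e_0$. Controlled-$J$ and controlled-$J'$ each cost one Toffoli gate.*

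**Cascade:** If $n$ is a power of two, then over $\mathbb F_2$,
$$(C_n+I)^n=C_n^n+I=0 .$$
Lemma 1 then removes every non-Clifford gate. Explicitly, perform the following on each slice.

1. For $i=0,\dots,\log_2n-1$, apply a CNOT from qubit $j+2^i$ to qubit $j$, for every $j$ whose $i$th binary digit is zero.
2. For $j=0,\dots,n-1$, apply a CNOT from the ancilla to qubit $j$ if the earlier outcomes in this slice have odd parity. Then measure qubit $j$.

For other $n$, apply controlled-$J$ and use Lemma 1 for $U$. This costs one Toffoli gate per slice.

**Qubit-efficient cascade:** Keep register $0$ as a memory, loaded with a copy during the first round. In each round, prepare $s-1\le m-1$ further copies, apply the controlled shift to these $s$ registers, and discard all but the memory.

The cycles of different rounds meet only in register $0$, so their product is a single cycle on all copies. Thus $R$ rounds accommodate $n$ copies. By the factorisation $C_s=U'J'$ and the last part of Lemma 1, each round costs $N$ Toffoli gates. This proves Theorem 1. ∎

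Each round uses $O(m\log m)$ CNOT gates and at most $m$ successive measurements per slice. If slices are processed one at a time, as in Ref. [3], the depth excluding state preparation is $O(nN)$, as for CR.

For $n=4$, Appendix A reduces the circuit to at most five two-qubit gates per slice. BW needs eight with the six-gate C-SWAP of Ref. [3]. Both figures exclude the gates that consume Bell pairs.

## III. Distributed implementations

To run a cascade across a network, teleport one slice at a time to the node holding the ancilla. This takes $(n-1)N$ Bell pairs and $m-1$ work qubits at that node. The following implementation, which we call the *ring*, uses fewer pairs.

**Theorem 2.** *Let $n$ nodes hold one copy each, let $N$ be even, and let $2\le k\le n$. The VD test can be performed with local stabilizer operations, classical communication,*
$$\Big(n-\frac k2\Big)N+k-1\ \text{ Bell pairs}\qquad\text{and}\qquad\Big\lceil\frac k2\Big\rceil N\ \text{ local Toffoli gates}.$$

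For odd $N$, append a qubit in $|0\rangle$ to each copy. The next three subsections prove the theorem.

### A. Connectivity

Cut the cycle of nodes into $k$ arcs, such that $\lfloor k/2\rfloor$ pairwise nonadjacent arcs are single nodes. Call these arcs *late* and the others *early*. The early arcs can be given at most $\lceil 2n/k\rceil$ nodes each.

Each arc has a *leader*, which is linked to the other nodes of its arc and to the two neighbouring leaders. For $k=n$, the network is simply a ring.

The leaders share a GHZ state, which costs $k-1$ Bell pairs and serves as the ancilla. One leader applies controlled-$\sigma$ to its own copy. The final outcome is the product of the $X$ measurements on the GHZ qubits.

### B. Remote operations

Process two slices at a time, with qubits $u_i$ and $v_i$ and shifts $C_u$ and $C_v$. We implement
$$|0\rangle\langle0|\otimes C_u^{-1}+|1\rangle\langle1|\otimes C_v
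=(I\otimes C_u^{-1})\big(|0\rangle\langle0|\otimes I+|1\rangle\langle1|\otimes C_uC_v\big).\tag{1}$$
The extra factor $C_u^{-1}$ acts only on qubits that will be discarded, so it does not affect the test. In either branch of the left side, just one qubit crosses each boundary between arcs. We show that the same Bell pair can carry it in both branches.

The leader of an arc with $g$ nodes first collects $u_1,\dots,u_g,v_1,\dots,v_g$ by $2(g-1)$ teleportations. It also holds a half $l$ of a Bell pair shared with the previous leader, and a half $r$ of one shared with the next. It arranges these qubits in $g+1$ two-qubit *slots*:
$$\underbrace{(u_1,l)}_{0},\ \underbrace{(u_2,v_1)}_{1},\ \dots,\ \underbrace{(u_g,v_{g-1})}_{g-1},\ \underbrace{(r,v_g)}_{g}.$$
Controlled on its GHZ qubit, it moves each slot $j$ to $j+1$ modulo $g+1$. It then measures slot $0$ in the Bell basis and announces the outcome.

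Write the Bell basis as $|\Phi_\mu\rangle=(P_\mu\otimes I)|\Phi\rangle$, where $|\Phi\rangle=(|00\rangle+|11\rangle)/\sqrt2$ and $P_\mu=X^{\mu_1}Z^{\mu_2}$. With primes marking the neighbours' qubits,
$$\langle\Phi_\mu|_{u_1l}\,|\psi\rangle_{u_1}|\Phi\rangle_{lr'}=\tfrac12P_\mu^\dagger|\psi\rangle_{r'},\qquad
\langle\Phi_\mu|_{rv_g}\,|\psi\rangle_{v_g}|\Phi\rangle_{rl'}=\tfrac12(P_\mu^T)^\dagger|\psi\rangle_{l'}.\tag{2}$$

In branch $0$, every $u_1$ is teleported backwards. The correction $Q_0$ applies $P_\mu$ to the first qubit of slot $g$, with $\mu$ announced by the next leader. Each slot $j\ge1$ then holds $(u_{j+1},v_j)$, where $u_{g+1}$ belongs to the next arc. This is $C_u^{-1}$.

In branch $1$, every $v_g$ is teleported forwards. The correction $Q_1$ applies $P_\mu^T$ to the second qubit of slot $1$, with $\mu$ announced by the previous leader. Each slot $j\ge1$ then holds $(u_j,v_{j-1})$, where $v_0$ belongs to the previous arc. This is $C_v$.

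The corrections are controlled on the GHZ qubits. By Eq. (2), every list of outcomes has amplitude exactly $2^{-k}$ in both branches. The corrected Kraus operator is therefore $2^{-k}$ times Eq. (1), and the ancilla remains coherent.

Each pair of slices uses $2(n-k)+k$ Bell pairs. Multiplying by $N/2$ and adding the GHZ state gives the count in Theorem 2.

### C. Fault-tolerant cost

Slots $1,\dots,g$ are discarded, so a leader may apply $Q_0^\dagger$ to them and measure them in the Bell basis too. Rotate every slot from the Bell basis to the computational basis. The leader must now apply controlled-$[P(C_{g+1}\oplus C_{g+1})]$ and measure all targets. Here $P$ is the rotated Pauli operator $Q_0^\dagger Q_1$. It acts trivially on slot $0$ and depends on the neighbours' announcements.

An early leader writes $C_{g+1}=UJ$ and applies controlled-$(J\oplus J)$, using two Toffoli gates. Since $(Ux)_0=x_0$, the remaining operation commutes with the measurement of slot $0$. The leader therefore measures and announces slot $0$ immediately. It finishes by Lemma 1 once it learns $P$.

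A late leader waits for its two neighbours, which are early, and so knows $P$ in advance. It has $g=1$, and $C_2$ is unipotent. Lemma 1 performs its whole task without a Toffoli gate.

For each record, every leader applies the required Kraus operator, so the global operation is unchanged. The total is $\lceil k/2\rceil N$ Toffoli gates, which proves Theorem 2. ∎

A leader needs $2g+1$ qubits beyond its register. When $n/k$ is bounded, the depth after state preparation is $O(N)$ independently of $n$, as for BW. Three choices of $k$ are of particular interest.

- For $k=n$, the Bell pair count is $nN/2+n-1$.
- For $k=2\lfloor(n-1)/2\rfloor$, the Toffoli count equals that of BW, with only $(\lfloor n/2\rfloor+1)N+O(n)$ Bell pairs.
- For $k=n/2$ with $n$ divisible by four, the costs are $nN/4$ Toffoli gates and $3nN/4+n/2-1$ Bell pairs. Both are below those of BW when $n\ge8$.

## IV. Lower bounds

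### A. Details of the model

A protocol runs $M$ shots and receives $n$ fresh copies of an unknown $\rho$ in each. Only classical information survives between shots. Operations may depend on all earlier outcomes, and the final estimator may be biased.

We call the protocol *accurate* if, for every $\rho$, it estimates $\mathrm{Tr}[\rho^n]$ to within $\varepsilon_n=n/(2n)^n$ with probability at least $0.9$. The VD test is accurate with $M=O(\varepsilon_n^{-2})$ shots, independently of $N$.

**Theorem 3.** *Let $n\ge2$ and $2^{N/2}\ge10(2n)^n$. Every accurate protocol has*
$$M>\min\{1/\beta,\ 2^{N/2}/(2n)\},\tag{3}$$
*where $\beta$ may be chosen as follows, with $\kappa=2.56$.*

*(a) Suppose the copies lie in $n$ different nodes. If each shot uses arbitrary local operations, unlimited classical communication and at most $B$ Bell pairs, then $\beta=n\,2^{2B/n-N}$.*

*(b) Suppose $n$ is not a power of two. If each shot uses stabilizer operations and at most $t$ Toffoli gates, then $\beta=\kappa^t2^{-N}$. If all Toffoli gates are controlled by one ancilla, which starts in $|+\rangle$ and serves only as a control until the end, then $\beta=(2^t+1)2^{-N}$.*

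*(c) Suppose the device holds at most $mN$ qubits, for a real number $1\le m\le n$. If each shot uses stabilizer operations and at most $t$ Toffoli gates, then $\beta=\kappa^t2^{-(n-m)N/(40m)}$.*

*For $T$ gates in place of Toffoli gates, the bounds involving $\kappa$ hold with $\kappa=\sqrt2$.*

Appendices B–D contain the proof.

The bounds also apply to the VD ratio, even for states with a large dominant eigenvalue. Given $\rho$ on $N-1$ qubits, a random local stabilizer operation produces
$$\rho'=\tfrac34|0\cdots0\rangle\langle0\cdots0|+\tfrac14|1\rangle\langle1|\otimes\rho .$$
For $\sigma=Z$ on the first qubit, its VD ratio is $(3^n-\mathrm{Tr}[\rho^n])/(3^n+\mathrm{Tr}[\rho^n])$. Estimating this to within $3^{-n}\varepsilon_n$ gives an accurate protocol on $N-1$ qubits.

### B. Comparison with the implementations

Fix $n$ and allow $M=2^{o(N)}$ shots. Part (a) gives
$$B\ge nN/2-o(N),$$
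which the ring with $k=n$ attains.

If $n$ is not a power of two, part (b) gives $t\ge0.73N-o(N)$. With a common control, as in all circuits of Table I up to fan-out, it gives $t\ge N-o(N)$. The cascade uses $N$. In particular, stabilizer operations suffice for efficient $n$-copy VD if and only if $n$ is a power of two.

Part (c) gives
$$t\ge\frac{(n-m)N}{55m}-o(N),$$
whereas Theorem 1 uses at most $3nN/m$ Toffoli gates. The qubit-efficient cascade is therefore optimal within a constant factor for $2\le m\le n/2$. By part (b), this extends to all $m\le n$ when $n$ is not a power of two.

## V. Conclusion

The non-Clifford cost of VD need not grow with the number of copies, and it vanishes for $n=2,4,8,\dots$. With $m\le n/2$ registers it is $\Theta(nN/m)$, so saving qubits costs magic as well as time. With one copy per node, the entanglement cost is $nN/2$ to leading order, about half the previous count for large $n$.

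These are resource counts for ideal operations, and we have not simulated noise. Our circuits use feedforward and in general more Clifford gates, so their advantage is clearest when magic states or Bell pairs dominate the cost. The lower bounds assume $n$ copies per shot and an accuracy that is constant in $N$ but small in $n$. The two minima are attained by different circuits. For even $k$ the ring satisfies $B+t=nN+O(n)$, and we leave open whether this joint tradeoff is optimal.

## Appendix A: Replacing C-SWAP gates with adaptive measurements

*Proof of Lemma 1.* A unipotent matrix is lower triangular with unit diagonal in some basis. The change of basis is an uncontrolled CNOT circuit, which relabels the outcomes and maps Pauli operators to Pauli operators. We may therefore assume that $U$ has this form. Then
$$\langle y|PU=\omega(y)\langle y+f(y)|,$$
where $\omega(y)$ is a power of $i$ and $f_j(y)$ depends only on the coordinates preceding $j$.

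Visit the targets in order. At target $j$, apply a CNOT from the control if $f_j=1$, and then measure to obtain $y_j$. Finally, apply the Clifford gate $\mathrm{diag}(1,\omega(y))$ to the control. The Kraus operator is
$$|0\rangle\langle0|\otimes\langle y|+\omega(y)|1\rangle\langle1|\otimes\langle y+f(y)|,$$
as required.

If $Ue_0=e_0$, the other output coordinates do not depend on $x_0$. Triangularise those coordinates, put coordinate $0$ last, and omit its measurement. Nothing depends on that outcome when $P=I$. ∎

*Proof of Lemma 2.* Set $q_0=1$ and $q_j=\binom{s-1}{j-1}\bmod2$ for $1\le j<s$. Define
$$Ux=C_sx+(x_0+x_{s-1})q .$$
Then $(Ux)_0=x_0$. On the invariant hyperplane $x_0=0$, we have $(Ux)_j=x_{j-1}+q_jx_{s-1}$. This is the companion matrix of $(1+z)^{s-1}$. Hence $U$ has characteristic polynomial $(1+z)^s$ and is unipotent.

Put $J=U^{-1}C_s$. Since $U+C_s$ has rank one, $J=I+ab^T$ for nonzero vectors $a$ and $b$. Invertibility forces $b^Ta=0$, so $J$ is a single CNOT in a suitable basis. Its controlled version is one Toffoli gate conjugated by $O(s)$ CNOT gates.

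Finally, $C_s$ equals its inverse transpose. We can therefore take $U'=U^{-T}$ and $J'=J^{-T}$. ∎

*Explicit circuits.* The companion matrix of $(1+z)^p$ is multiplication by $z$ modulo $(1+z)^p$. Write $\sum_jx_jz^j=\sum_i\xi_i(1+z)^i$. In these coordinates the map is $\xi_i\mapsto\xi_i+\xi_{i-1}$, with $\xi_{-1}=0$. Its inverse gives $f_i(y)=y_0+\dots+y_{i-1}$.

By Lucas's theorem, $\xi_i=\sum_j\binom jix_j$ is the sum of those $x_j$ for which the binary support of $j$ contains that of $i$. Step 1 of the cascade computes these sums with $O(p\log p)$ CNOT gates, omitting any gate whose index is out of range. The inverse transpose uses the same circuit with controls and targets exchanged.

For $n=4$, step 1 uses four CNOT gates, and reading qubits $0$ and $1$ uses at most one more. The remaining controlled operator is $X_2^{y_0+y_1}\mathrm{CNOT}_{2\to3}$. Measuring $X_3$ with outcome $(-1)^\gamma$ reduces it to $X_2^{y_0+y_1}Z_2^\gamma$. Measure qubit $2$ in an eigenbasis of this operator and apply the eigenvalue as a phase on the ancilla. The total is at most five CNOT gates.

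## Appendix B: From one shot to many shots

Let $d=2^N$. Define the *visibility* of a measurement $\{E_y\}$ on $n$ registers as
$$\max_c\ d^{-n}\sum_y|\mathrm{Tr}[E_yc]|,$$
where $c$ ranges over the $n$-cycles of the registers. It is at most $1$ and cannot decrease when outcomes are refined.

We prove Eq. (3) for protocols whose shots all have visibility at most $\beta$, following the method of Ref. [16]. We may assume $\beta\le1$. Appendices C and D then bound the visibility.

### 1. Two ensembles

For $\theta\in\{0,\pi/n\}$ and $j=1,\dots,n$, put
$$\lambda_j=\frac{1+\cos(\theta+2\pi j/n)}{n},\qquad p_i(\theta)=\sum_j\lambda_j^i .$$
The sum over $j$ removes all Fourier modes whose order is not divisible by $n$. Hence $p_1=1$, the moments $p_i$ with $i<n$ do not depend on $\theta$, and $p_n(0)-p_n(\pi/n)=4\varepsilon_n$.

Let $\rho=\sum_j\lambda_j|\psi_j\rangle\langle\psi_j|$ with independent Haar-random $\psi_j$. Its nonzero eigenvalues are those of the density matrix $Q_{ij}=\sqrt{\lambda_i\lambda_j}\langle\psi_i|\psi_j\rangle$, and
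$$\mathbb E\|Q-\mathrm{diag}\,\lambda\|_2^2\le1/d .$$
Telescoping the $n$th powers gives $\mathbb E|\mathrm{Tr}[\rho^n]-p_n|\le n/\sqrt d\le\varepsilon_n/10$.

By Markov's inequality, an accurate protocol identifies $\theta$ with probability at least $0.8$. Its two distributions of records thus have total variation distance at least $0.6$.

### 2. Distance between the records

A complete record $y$ has an effect of the form $E^{(1)}\otimes\dots\otimes E^{(M)}$. Let $P_\theta(y)$ be its probability, averaged over the ensemble.

Expand $\rho^{\otimes nM}$, and replace each $\psi_j$ by a complex Gaussian vector $g_j$ with covariance $I/d$. The length and direction of $g_j$ are independent, and
$$\mathbb E\|g_j\|^{2a}=\prod_{i<a}(1+i/d)\le e^{a^2/2d}.$$
The replacement therefore multiplies each nonnegative term of $P_\theta(y)$ by at most $e^{(nM)^2/2d}$.

After the effects are decomposed into rank-one operators, each term has the form $\mathbb E\prod_i|F_i(g)|^2$ for homogeneous holomorphic polynomials $F_i$. Bombieri's inequality [19], in Gaussian form, states that $\mathbb E|FF'|^2\ge\mathbb E|F|^2\,\mathbb E|F'|^2$ for such polynomials. Consequently,
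$$P_\theta(y)\ge e^{-(nM)^2/2d}\prod_{i=1}^M\mathrm{Tr}[E^{(i)}G_\theta].\tag{4}$$
Here Wick's formula gives
$$G_\theta=\mathbb E\Big(\sum_j\lambda_jg_jg_j^\dagger\Big)^{\otimes n}
=d^{-n}\sum_{\tau\in S_n}\Big(\prod_{\text{cycles }\gamma\text{ of }\tau}p_{|\gamma|}(\theta)\Big)\tau .$$

Both operators $G_\theta$ are positive and have trace at least $1$. They differ by $4\varepsilon_nd^{-n}$ times the sum of all $n$-cycles, and $4\varepsilon_n(n-1)!\le1/2$. Every shot therefore satisfies
$$\sum_y\min_\theta\mathrm{Tr}[E_yG_\theta]\ge1-\beta/4 .$$
Summing Eq. (4) from the last shot to the first gives
$$\sum_y\min_\theta P_\theta(y)\ge e^{-(nM)^2/2d}(1-\beta/4)^M .$$
The total variation distance is thus at most $(nM)^2/2d+M\beta/4$. If Eq. (3) failed, this would be at most $3/8<0.6$, a contradiction. ∎

## Appendix C: Visibility with few Bell pairs

We use the partial transpose, as in quantum data hiding [20]. Refine the outcomes to full transcripts. Links may be chosen adaptively, but in each transcript some node takes part in at most $e=\lfloor2B/n\rfloor$ Bell pairs. Let $Y_i$ be the set of transcripts in which node $i$ has this property.

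Let node $i$ share $e$ Bell pairs with the union of the other nodes, and denote their state by $\Phi_e$. Run the shot, aborting if it requests more pairs across this cut. This reproduces $E_y$ for every $y\in Y_i$.

On the inputs and Bell pairs together, the effects of this procedure are tensor products across the cut. Their partial transposes $\Gamma$ therefore also form a measurement, and
$$\sum_{y\in Y_i}|\mathrm{Tr}[E_yc]|\le\|c^\Gamma\|_1\,\|\Phi_e^\Gamma\|_1=d^{n-1}2^e .$$
For the equality, write $c$ as a swap involving register $i$ times a permutation fixing $i$. The partial transpose of a two-register swap has trace norm $d$, and the other registers contribute $d^{n-2}$.

Summing over $i$ bounds the visibility by $n2^e/d$. This proves Theorem 3(a). ∎

## Appendix D: Visibility with few non-Clifford gates

We first treat shots that use only stabilizer operations. Fix any classical random choices. Replace each discarded qubit by a recorded measurement, and measure everything at the end. This only refines the outcomes.

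### 1. A chain of stabilizer groups

Supply each input as half of a maximally entangled state with a reference register. Conditioned on the record, the device and references are always in a pure stabilizer state. At the end, $E_y^T/d^n=\Pr(y)|\phi_y\rangle\langle\phi_y|$ for a stabilizer state $\phi_y$ of the references. For a fixed $n$-cycle $c$, we must bound $\mathbb E|\langle\phi_y|c|\phi_y\rangle|$.

Label the Pauli strings on the references by $V=(\mathbb F_2^{2N})^n$, on which $c$ permutes the blocks. Let $L\subset V$ label the stabilizers supported on the references alone, and let $\chi(v)=\pm1$ be their signs.

Only a Pauli measurement with a random outcome can change $L$. It preserves the old elements, because they commute with operators on the device. Any new element is the measured operator times an old stabilizer, so any two new elements differ by an old element of $L$. Thus $L$ gains at most one dimension. The new subspace is determined before the measurement, and the sign of each new element is a fair coin.

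We obtain a chain $0=L_0\subset\dots\subset L_K$ with $K=nN$ and $\dim L_j=j$. Define
$$D_j=L_j\cap c^{-1}L_j,\qquad\delta_j=j-\dim D_j .$$
Set $Z_j=2^{-\delta_j/2}$ if $\chi(v)=\chi(cv)$ for all $v\in D_j$, and $Z_j=0$ otherwise. Expanding the stabilizer projectors gives
$$|\langle\phi_y|c|\phi_y\rangle|^2=2^{-K}\sum_{v\in D_K}\chi(v)\chi(cv)=Z_K^2,$$
because the summand is a character of $D_K$.

Let $\Lambda_j\subset(L_j/L_{j-1})^2=\mathbb F_2^2$ be the image of $D_j$ under $v\mapsto([v],[cv])$. The kernel of this map is $D_{j-1}$, so
$$\delta_j-\delta_{j-1}=1-\dim\Lambda_j .$$
There are three cases.

- If $\Lambda_j=\{(0,0),(1,1)\}$, call the step *free*. Then $Z_j\le Z_{j-1}$, and some new vector $v$ has $(1+c)v\in L_{j-1}$.
- If $\Lambda_j=0$, then $Z_j=Z_{j-1}/\sqrt2$.
- Otherwise $\Lambda_j$ contains $(1,0)$ or $(0,1)$. A fair coin must then match an old sign, while $\delta$ falls by at most one. The conditional mean of $Z_j$ is at most $Z_{j-1}/\sqrt2$.

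Let $\nu_j$ count the non-free steps up to step $j$. Then $2^{\nu_j/2}Z_j$ is a supermartingale starting at $1$. If every record has at least $\nu$ non-free steps, it follows that
$$\mathbb E|\langle\phi_y|c|\phi_y\rangle|\le2^{-\nu/2}.\tag{5}$$

### 2. Orders that are not powers of two

Extend the chain to all of $V$ by the symplectic complements $L_{2K-j}=L_j^\perp$. Since $c$ is symplectic,
$$L^\perp\cap c^{-1}L^\perp=(L+c^{-1}L)^\perp,$$
and hence $\delta_{2K-j}=\delta_j$. An increase of $\delta$ in the second half corresponds to a decrease in the first half. The total number of increases is therefore at most $\nu_K$.

If $n$ is not a power of two, $z^n+1$ has an irreducible factor $f\ne z+1$ over $\mathbb F_2$. The space $V$ is a free module of rank $2N$ over $\mathbb F_2[z]/(z^n+1)$, with $z$ acting as $c$. Thus $W=V/f(c)V$ has dimension $2N$ over the field $\mathbb F=\mathbb F_2[z]/(f)$. Both $c$ and $1+c$ act on $W$ as nonzero scalars.

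At a step where $\delta$ does not increase, $\Lambda_j\ne0$. Some new vector $v$ then has $cv$, $c^{-1}v$ or $(1+c)v$ in $L_{j-1}$. Such a step leaves the $\mathbb F$-span of the image of $L$ in $W$ unchanged. Any other step raises its dimension by at most one.

The span grows from $0$ to $W$, so $\nu_K\ge2N$. By Eq. (5), the visibility is at most $2^{-N}$.

### 3. Limited space

Now let $n$ be arbitrary, and let the device hold at most $mN$ qubits. Put $\ell=\lceil4m\rceil\le5m$. Cut the cycle $c$ into $q=\lceil n/\ell\rceil$ arcs of at most $\ell$ registers.

Call the last copy delivered in each arc its *anchor*, and number the arcs in the order in which their anchors arrive. Write $V=V_1\oplus\dots\oplus V_q$ accordingly. Set $a_j=\dim(L_K\cap V_{\le j})$, so that $a_0=0$ and $a_q=nN$.

*What the space limit forces.* Just before anchor $j$ arrives, let $S$ be the set of delivered copies and let $L^{(j)}$ be the current subspace. The device then holds at most $(m-1)N$ qubits, and it purifies the references of $S$. Their entropy therefore obeys
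$$|S|N-\dim L^{(j)}\le(m-1)N .$$

The part of $L_K$ supported on $S$ and anchor $j$ is isotropic, so its dimension is at most $(|S|+1)N$. It contains $L_K\cap V_{\le j}$, and it contains $L^{(j)}$ with codimension at most $mN$. Hence $\dim(L^{(j)}\cap V_{\le j})\ge a_j-mN$. Projecting onto $V_j$ loses at most $a_{j-1}$ dimensions, so
$$\dim\mathrm{proj}_{V_j}\big(L^{(j)}\cap V_{\le j}\big)\ge a_j-a_{j-1}-mN.\tag{6}$$

*What free steps can produce.* Number the positions within an arc consecutively, so that $(cv)_p=v_{p-1}$, and let the anchor be at position $h$. Define a linear map $A$ on each arc by
$$(Aw)_p=\sum_{p<i\le h}w_i\quad(p\le h),\qquad(Aw)_p=\sum_{h<i\le p}w_i\quad(p>h).$$
If $v$ vanishes at the anchor, the sums telescope and $A(1+c)v=v$ on that arc.

The two blocks of $A$ are triangular, with diagonals $0$ and $1$, so $A^\ell(A+1)^\ell=0$ on all of $V$. A single vector therefore generates an $A$-invariant subspace of dimension at most $2\ell$.

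*Counting.* Let stage $j$ be the period between the arrivals of anchors $j-1$ and $j$, with stage $1$ beginning at the start of the shot. During stage $j$, let $H$ be the smallest $A$-invariant subspace of $V_{\ge j}$ containing the projection of $L$.

Every vector of $L$ vanishes at anchors $j,\dots,q$ during this stage. A free step adds a vector $v$ with $(1+c)v$ already in $L$, and so leaves $H$ unchanged. Any other step raises $\dim H$ by at most $2\ell$.

At the end of stage $j$, the space $H$ is replaced by its projection onto $V_{>j}$. It loses $\dim(H\cap V_j)$ dimensions, and $H\cap V_j$ contains the subspace in Eq. (6). Since $H$ starts and ends at zero,
$$2\ell\,\nu_K\ge\sum_{j=1}^q(a_j-a_{j-1}-mN)=(n-qm)N .$$

If $q=1$, then $n-qm=n-m$. If $q>1$, then $4m<n$ and $qm\le n/4+m\le n/2$. In both cases $\nu_K\ge(n-m)N/(20m)$. By Eq. (5), the visibility is at most $2^{-(n-m)N/(40m)}$.

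### 4. Adding non-Clifford gates

Implement each Toffoli gate by stabilizer operations that consume one $CCZ$ state. Its density matrix is a real combination of stabilizer states whose coefficients have absolute sum less than $2.56$. For a $T$ state the corresponding sum is $\sqrt2$ [21].

Pad every branch to consume exactly $t$ magic states. Each effect is multilinear in these states. The shot is therefore a signed combination of stabilizer shots with total absolute weight at most $\kappa^t$. Each magic state is consumed as soon as it is introduced, so the number of qubits held when a copy arrives does not change. The triangle inequality now proves part (c) and the first claim of part (b).

For a common control, instead prepare the ancilla and $2t$ further qubits in the state
$$\tfrac1{\sqrt2}\big(|0\rangle|a\rangle+|1\rangle CZ^{\otimes t}|a\rangle\big),\qquad|a\rangle=|+\rangle^{\otimes2t}.$$
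To apply a controlled-$CZ$ to two data qubits, apply CNOT gates from them to an unused pair, measure the pair, and correct with diagonal Clifford gates. Hadamard gates turn this into a Toffoli gate.

In the $X$ basis, $CZ^{\otimes t}|a\rangle$ is a sum of $4^t$ vectors $|s\rangle$ with coefficients $\pm2^{-t}$. Each operator $|0,a\rangle\langle1,s|+\mathrm{h.c.}$ is the difference of the projectors onto the stabilizer states $(|0,a\rangle\pm|1,s\rangle)/\sqrt2$. The off-diagonal blocks of the resource state thus have total weight $2^t$, and the diagonal blocks have weight $1$. This replaces $\kappa^t$ by $2^t+1$ in part (b) and completes the proof of Theorem 3. ∎

## References

[1] W. J. Huggins et al., Phys. Rev. X **11**, 041036 (2021).

[2] B. Koczor, Phys. Rev. X **11**, 031057 (2021).

[3] T. Araki, J. F. Goodwin and B. Koczor, *Space-time tradeoff in networked virtual distillation*, arXiv:2503.19245.

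[4] P. Czarnik, A. Arrasmith, L. Cincio and P. J. Coles, *Qubit-efficient exponential suppression of errors*, arXiv:2102.06056.

[5] Y. Quek, E. Kaur and M. M. Wilde, Quantum **8**, 1220 (2024).

[6] B. Goldstein-Gelb et al., *COMPAS: A distributed multi-party SWAP test for parallel quantum algorithms*, arXiv:2511.23434.

[7] H. Lin and Y. Shang, *Quantum parallel algorithm for multivariate trace estimation with applications*, arXiv:2611.24147.

[8] I. H. Kim and T. Laakkonen, *Any Clifford+T circuit can be controlled with constant T-depth overhead*, arXiv:2512.24982.

[9] J. C. Garcia-Escartin and P. Chamorro-Posada, Phys. Rev. A **87**, 052330 (2013).

[10] *Extensive robust magic cost of controlled-Clifford gates*, arXiv:2612.16497.

[11] S.-Y. Chen, C. Zheng, K. Wang and M.-C. Chen, *Pauli-resolved virtual distillation*, arXiv:2609.24132.

[12] R. B. Griffiths and C.-S. Niu, Phys. Rev. Lett. **76**, 3228 (1996).

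[13] J. Miguel-Ramiro, A. Pirker and W. Dür, *Genuine quantum networks: superposed tasks and addressing*, arXiv:2005.00020.

[14] S. Arunachalam and L. Schatzki, *Distributed inner product estimation with limited quantum communication*, arXiv:2410.12684.

[15] W. Gong, J. Haferkamp, Q. Ye and Z. Zhang, *On the sample complexity of purity and inner product estimation*, arXiv:2410.12712.

[16] Q. Ye, Z. Liu and D.-L. Deng, *Exponential advantage from one more replica in estimating nonlinear properties of quantum states*, arXiv:2509.24000.

[17] H. Kwon, *Testing nonstabilizerness only with stabilizer states*, arXiv:2509.25790.

[18] *Exponential gaps and adaptivity–magic tradeoffs in distinguishing magic-free states*, arXiv:2612.20382.

[19] B. Beauzamy, E. Bombieri, P. Enflo and H. L. Montgomery, J. Number Theory **36**, 219 (1990).

[20] D. P. DiVincenzo, D. W. Leung and B. M. Terhal, IEEE Trans. Inf. Theory **48**, 580 (2002).

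[21] M. Howard and E. Campbell, Phys. Rev. Lett. **118**, 090501 (2017).
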